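\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[The quantum linear Boltzmann equation]{Classical limit and thermalization
for the quantum linear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum particle that moves in an external potential and collides
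with a background gas. For every initial state with finite second moments and
every positive collision rate, we prove that, after an initial layer, the
solution of the quantum linear Boltzmann equation stays close in trace norm to
the classical solution up to times that are a negative power of Planck's
constant $h$. For a constant cross section and a confining potential, the
approximation holds for all times, and for small $h$ every state converges to a
unique steady state near the Gibbs state. The main point is that two collisions
separated by a flight make an arbitrary state H\"older continuous under phase
space translations, uniformly in $h$.
\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum particle follows classical mechanics, in general, only up to
the Ehrenfest time, which is of order $\log(1/h)$. Zurek and Paz \cite{ZP} argued
that contact with an environment removes this limitation. This has been proved
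for environments that act as a diffusion. Hern\'andez, Ranard and Riedel
\cite{HRR} obtained the correspondence up to a negative power of $h$ when the
diffusion is non-degenerate and of strength $D\gg h^{4/3}$, and they showed in
\cite{HRR2} that this threshold is sharp. Galkowski and Zworski \cite{GZ} gave
estimates in Hilbert--Schmidt norm, and Li \cite{Li} in trace norm. Recently,
Smith \cite{Smith} treated diffusion in momentum alone. In all these works the
classical equation is a Fokker--Planck equation, and the initial state is
already semiclassical.

A gas, however, acts by separate collisions. The corresponding master equation
is the equation of collisional decoherence of Gallis and Fleming \cite{GF} or,
when friction is included, the quantum linear Boltzmann equation reviewed by
Vacchini and Hornberger \cite{VH}. Without an external potential the momentum
distribution obeys a closed classical equation, and Clark \cite{Clark} proved a
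diffusive limit. With a potential this reduction is lost. The methods above do
not apply either. The jump operators oscillate on the scale $h$, and the
classical equation does not smooth its data, because the particle may avoid all
collisions. To our knowledge, neither the classical limit beyond the Ehrenfest
time nor the convergence to equilibrium in a trap has been proved for this
equation.

We prove both in this paper. We first describe the equation and our assumptions.

Let $0<h\le1$, let $X$ and $P=-ih\nabla$ be position and momentum on
$L^2(\R^d)$, and let $H=\frac12|P|^2+V(X)$. We write $z=(x,p)$,
$E(z)=\frac12|p|^2+V(x)$ and $\jb{x}=(1+|x|^2)^{1/2}$. The potential is smooth and
\begin{equation}\label{V}
0\le V(x)\le C\jb{x}^2,\qquad |\partial^\mu V|\le C_\mu\quad(|\mu|\ge2).
\end{equation}
A collision with momentum transfer $q$ has an amplitude $\ell(p,q)$. This is a
measurable function which, for almost every $q$, is smooth in $p$ with
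polynomially bounded derivatives. Put
\[
L_q=e^{iq\cdot X/h}\ell(P,q),\qquad k=|\ell|^2,\qquad \nu(p)=\int k(p,q)\,dq .
\]
The quantum linear Boltzmann equation is
\begin{equation}\label{QLBE}
\partial_t\rho=\cL\rho:=-\frac ih[H,\rho]+\cJ\rho-\frac12\big(\nu(P)\rho+\rho\,\nu(P)\big),
\qquad \cJ\rho=\int L_q\rho L_q^*\,dq .
\end{equation}
Its classical counterpart, with $b(z)=(p,-\nabla V(x))$, is
\begin{equation}\label{LBE}
\partial_tf=\cA f:=-b\cdot\nabla f+Kf-\nu f,\qquad
Kf=\int k(p-q,q)f(x,p-q)\,dq .
\end{equation}
We assume that, for some $\nu_0,\varepsilon\in(0,1]$ and $\alpha\in(0,\frac12]$,
\begin{gather}
\nu_0\le\nu(p)\le C\jb p,\qquad |\partial^\mu\nu|\le C_\mu\quad(|\mu|\ge1),\label{L1}\\
\int|\nabla_p\ell(p,q)|^2dq\le C\jb p,\label{L2}\\
\int|\ell(p,q+a)-\ell(p,q)|^2dq\le C(|a|/\varepsilon)^{2\alpha}\jb p^2\qquad(a\in\R^d),\label{L3}\\
\int k(p,q)\big(|p+q|^2-|p|^2\big)dq\le C.\label{L4}
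\end{gather}
Thus $\nu_0$ bounds the collision rate from below, and $\varepsilon$ is the scale
on which the momentum transfer is spread.

There are two basic examples. In the Gallis--Fleming equation,
$\ell=(\nu_0\varepsilon^{-d}k_0(q/\varepsilon))^{1/2}$ does not depend on $p$. The
assumptions hold with $\alpha=\frac12$ if $k_0$ is an even probability density of
bounded variation with finite variance. The second example is a particle of
unit mass in a Maxwellian gas in $\R^3$ with molecular mass $m$ and inverse
temperature $\beta$. For a constant cross section, \cite[Section 2]{VH} gives
\begin{equation}\label{HS}
\ell(p,q)=\Big(\frac{\lambda}{|q|}\Big)^{1/2}
\exp\Big(-\frac{\beta}{16m}\Big((1+m)|q|+2m\frac{p\cdot q}{|q|}\Big)^2\Big),\qquad\lambda>0 .
\end{equation}
Then \eqref{LBE} is the linear Boltzmann equation for hard spheres. We check the
assumptions for \eqref{HS} in Section \ref{sec:eq}.

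A state is a positive operator of trace one, and $\|\cdot\|_1$ is the trace norm.
We write $\psi\phi^*$ for the operator $(\phi,\cdot\,)\psi$. For $\rho\ge0$ and
$f\ge0$ we set
\[
M(\rho)=\tr(N\rho),\quad N=1+|X|^2+|P|^2,\qquad M(f)=\int\jb z^2f\,dz .
\]
Let $G=\frac ihH+\frac12\nu(P)$. Since $\nu(P)\ge0$ is infinitesimally
$H$-bounded, $S_t=e^{-tG}$ is a contraction semigroup. It preserves the Schwartz
space $\mathscr S$. Indeed, $e^{-itH/h}$ and $e^{-t\nu(P)/2}$ both increase
$\|N^n\psi\|$ by at most a factor $e^{C_{n,h}t}$, and Trotter's formula applies.
With $\cS_t\rho=S_t\rho S_t^*$, the solution of \eqref{QLBE} is defined as in
Davies \cite{Davies}:
\begin{equation}\label{Dyson}
\cE_t\rho=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}
\cS_{t-t_n}\cJ\cS_{t_n-t_{n-1}}\cdots\cJ\cS_{t_1}\rho\;dt_1\cdots dt_n .
\end{equation}
The analogous series defines the semigroup $\cP_t$ of \eqref{LBE}. The following
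standard facts are verified in Section \ref{sec:packets}.

\begin{prop}\label{moments}
The semigroups $\cE_t$ and $\cP_t$ preserve positivity, and they preserve the
trace and the mass, respectively. Moreover,
\[
M(\cE_t\rho)\le e^{Ct}M(\rho),\qquad M(\cP_tf)\le C(1+t)^3M(f).
\]
\end{prop}

In particular, they are contractions on self-adjoint trace class operators and
on $L^1$. We compare them through the coherent states
\[
\varphi_z(y)=(\pi h)^{-d/4}e^{-|y-x|^2/2h+ip\cdot(y-x)/h},\qquad \Pi_z=\varphi_z\varphi_z^* .
\]
The Husimi function and the Toeplitz quantization are
\[
\cH\rho(z)=(2\pi h)^{-d}\tr(\rho\,\Pi_z),\qquad \cT f=\int f(z)\Pi_z\,dz .
\]
Both maps are positive contractions. Let $\tau_z$ denote translation by $z$. On
operators it is conjugation by $e^{i(p\cdot X-x\cdot P)/h}$, and it commutes with
$\cH$ and $\cT$. If $\gamma_r$ is the centered Gaussian on $\R^{2d}$ with
covariance $r^2I$, then
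\begin{equation}\label{TH}
\cH\cT f=\gamma_{\sqrt h}*f,\qquad
\cT(\gamma_r*\cH\rho)=\int\gamma_{\sqrt{r^2+h}}(z)\,\tau_z\rho\,dz .
\end{equation}
Given a state $\rho$, we put $\rho_t=\cE_t\rho$, $f_t=\cP_t\cH\rho$ and
\[
\err(t)=\|\rho_t-\cT f_t\|_1+\|\cH\rho_t-f_t\|_{L^1}.
\]
Our results are the following two theorems.

\begin{thm}\label{main1}
Assume \eqref{V} and \eqref{L1}--\eqref{L4}. There are $C,c>0$, depending only on
$d$, $\alpha$ and the constants $C,C_\mu$ in these assumptions, such that for
every state $\rho$ with $M(\rho)<\infty$ and every $t\ge0$,
\begin{equation}\label{est1}
\err(t)\le Ce^{-c\nu_0^2t}+CM(\rho)(1+t)\Big(\frac h{\varepsilon^2}\Big)^{c\nu_0^2}.
\end{equation}
\end{thm}

\begin{thm}\label{main2}
Let $d=3$ and let $\ell$ be given by \eqref{HS}. Assume \eqref{V} and, for some
$\kappa\in(0,1]$ and $c_V,C_V>0$,
\begin{equation}\label{conf}
x\cdot\nabla V(x)\ge c_V|x|^{1+\kappa}-C_V .
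\end{equation}
There are $C,c,\delta,h_0>0$, depending only on $V,m,\beta,\lambda$, with the
following properties.
\begin{enumerate}
\item[(a)] For all $h\in(0,1]$, all states with $M(\rho)<\infty$ and all $t\ge0$,
\[
\err(t)\le Ce^{-ct}+CM(\rho)h^\delta .
\]
\item[(b)] For $h\le h_0$ there is exactly one stationary state $\rho_\infty$. It
attracts every state in trace norm, and
\[
\|\rho_t-\rho_\infty\|_1\le CM(\rho)(1+t)^{-\delta},\qquad
\Big\|\rho_\infty-\frac{e^{-\beta H}}{\tr e^{-\beta H}}\Big\|_1\le Ch^\delta .
\]
\end{enumerate}
\end{thm}

The initial state may be any superposition, the potential need not be convex,
and the collision rate is not compared with the Lyapunov exponents. The noise
may even vanish in the limit, for example when $\varepsilon=h^{1/4}$.

The initial layer cannot be omitted. Indeed,
$\tr(\Pi_0\,\cT\cH\Pi_0)=2^{-d}$, so $\err(0)\ge1$ for $\rho=\Pi_0$. The same
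computation shows that the scale $\varepsilon\sim\sqrt h$ in \eqref{est1} cannot be
lowered. Take $V=|x|^2/2$, $\rho=\Pi_0$ and the Gallis--Fleming equation with
$\varepsilon/\sqrt h\to0$. Then $\|\rho_t-\Pi_0\|_1$ and
$\|f_t-\cH\Pi_0\|_{L^1}$ tend to zero, so $\liminf\err(t)\ge1$ for each fixed $t$.
We do not claim that the exponents $c\nu_0^2$ and $\delta$ are optimal. Our
theorems also do not contain the diffusive results quoted above, which have
better exponents.

The proof has three parts. First, a collision spreads the momentum, so a small
Gaussian kick can be inserted next to it at little cost. As in the model of
Ghirardi, Rimini and Weber \cite{GRW}, a Gaussian kick is the same operation as
an unread measurement of position. The positions at two consecutive collisions
determine the momentum at the end of the flight between them. This gives
regularity in position, with constants independent of $h$. Second, the quantum
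and classical solutions are close in a weak sense for a small multiple of
$\log(1/h)$. By then both are regular, except on an event whose probability is a
power of $h$, so they are close in norm. This step can be repeated for a power
of $1/h$ steps. Third, in a trap the classical solution reaches equilibrium
before these errors add up, and contractivity handles all later times.

For classical kinetic equations, the gain of spatial regularity from alternating
collisions and transport is the Mixture Lemma of Liu and Yu \cite{LY}. Chen
\cite{Chen} proved a H\"older version for stationary problems by balancing short
flights against long ones. Lemma \ref{mix} is an operator counterpart of these
results. Since there are no trajectories along which to change variables, we
use a modulated energy, in the manner of Brenier \cite{Brenier} and Zhang
\cite{Zhang}. The wave packet expansions are of the type used in \cite{Hag,HRR}.
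Balancing a weak error against a smoothing scale is familiar from Fournier and
Printems \cite{FP}. For the classical relaxation we follow Ca\~nizo, Cao, Evans
and Yolda\c s \cite{CCEY}.

Section \ref{sec:mix} contains the smoothing lemma. In Section \ref{sec:packets}
we compare the two evolutions on wave packets. Theorem \ref{main1} is proved in
Section \ref{sec:long} and Theorem \ref{main2} in Section \ref{sec:eq}. Up to the
end of Section \ref{sec:long}, constants $C$ and $c$ have the dependence stated
in Theorem \ref{main1}.

\section{Smoothing by two collisions and a flight}\label{sec:mix}

Fix $s_0\in(0,1]$ with $s_0^2\|\nabla^2V\|_\infty\le1$. This section is devoted to
the following lemma.

\begin{lem}\label{mix}
Let $\rho'(s)$, $0<s<s_0$, be a measurable family of positive operators, and let
$\sigma=\int_0^{s_0}\cS_s\cJ\rho'(s)\,ds$. Suppose that $M(\rho'(s))\le\Lambda$ for
all $s$ and that $M(\sigma)\le\Lambda$. Then, for every $z\in\R^{2d}$,
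\[
\|\tau_z\cJ\sigma-\cJ\sigma\|_1\le C\Lambda(|z|/\varepsilon)^{\alpha/6}.
\]
\end{lem}

We shall use two elementary facts. The first follows from the Cauchy--Schwarz
inequality: for $u,v\in L^2(dq;L^2(\R^d))$,
\begin{equation}\label{CS}
\Big\|\int(u_qu_q^*-v_qv_q^*)\,dq\Big\|_1\le\|u-v\|\,(\|u\|+\|v\|).
\end{equation}
For the second, let $j\in\{0,1\}$. Suppose that $g(x)$ is bounded with all its
derivatives, and that $n(p,\xi)$ and all its derivatives are
$O(\jb p^j\jb\xi^j)$. Then the operator $B$ with Weyl symbol $n(p,hD_x)g(x)$
satisfies
\begin{equation}\label{CV}
\|B\psi\|\le C\|\jb P^j\psi\|
\end{equation}
uniformly in $h$. To see this, write $n=(n\jb\xi^{-2i})\jb\xi^{2i}$ with $i$ large.
The inverse Fourier transform in $\xi$ of the first factor, and of each of its
$p$-derivatives, has $L^1$ norm $O(\jb p^j)$. Hence all derivatives of the symbol
are $O(\jb p^j)$, and the composition and $L^2$ boundedness theorems
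\cite[Chapter 4]{Zw} apply.

We begin with a single collision. For $0<\eta\le1$ and $R\ge1$, let
\[
\cG\sigma=(2\pi)^{-d/2}\int e^{-|a|^2/2}\,\tau_{(0,\eta a)}\sigma\,da ,
\]
and let $\cJ_R$ be the gain term with amplitude $\ell(p,q)\mathbf 1_{\{|p|\le R\}}$.
The map $\cJ_R$ commutes with $\tau_{(a,0)}$, and its norm on self-adjoint
operators is at most $CR$.

\begin{prop}\label{one}
For $\sigma\ge0$ and $a\in\R^d$,
\begin{align}
\|\tau_{(0,a)}\cJ\sigma-\cJ\sigma\|_1+\|\cJ\tau_{(0,a)}\sigma-\cJ\sigma\|_1
&\le C(|a|/\varepsilon)^\alpha\jb a^2M(\sigma),\label{one1}\\
\|\cG\cJ\sigma-\cJ\sigma\|_1+\|\cJ\cG\sigma-\cJ\sigma\|_1
&\le C(\eta/\varepsilon)^\alpha M(\sigma),\label{one2}\\
\|\cJ\cG\sigma-\cJ_R\cG\sigma\|_1&\le CR^{-1/2}M(\sigma).\label{one3}
\end{align}
\end{prop}

\begin{proof}
By linearity we may take $\sigma=\psi\psi^*$. From \eqref{L2},
\begin{equation}\label{lipl}
\int|\ell(p',q)-\ell(p,q)|^2dq\le C|p-p'|^2\jb{p-p'}\jb p .
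\end{equation}
The maps $\tau_{(0,a)}\cJ$ and $\cJ\tau_{(0,a)}$ are the gain terms with amplitudes
$\ell(p,q-a)$ and $\ell(p+a,q-a)$. By \eqref{L3} and \eqref{lipl}, each amplitude
differs from $\ell$ in $L^2(dq)$ by at most
$C(|a|/\varepsilon)^\alpha\jb a^{3/2}\jb p$. By \eqref{L1}, each has norm at most
$C\jb a^{1/2}\jb p^{1/2}$. Hence \eqref{CS} gives \eqref{one1}, and averaging gives
\eqref{one2}. Finally, \eqref{one3} follows from \eqref{CS}, because
$\nu\mathbf 1_{\{|p|>R\}}\le C\jb p^2/R$ and
$\tr(\jb P^2\cG\sigma)\le CM(\sigma)$.
\end{proof}

Next we consider the flight. For $0\le s\le s_0$ and $x,y\in\R^d$, the problem
\begin{equation}\label{BVP}
\Gamma''=-s^2\nabla V(\Gamma),\qquad\Gamma(0)=y,\quad\Gamma(1)=x
\end{equation}
has a unique solution, which is smooth in $(s,x,y)$. This follows from the
contraction principle, since the Dirichlet Green operator has norm $1/8$ on
$C[0,1]$. Differentiating the fixed point equation shows that the
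$x$-derivatives of $\Gamma$ of each positive order are bounded uniformly in
$s,x,y$. For fixed $y$ put
\[
v(s,x)=\Gamma'(1)=x-y-s^2\int_0^1\theta\,\nabla V(\Gamma(\theta))\,d\theta,\qquad u=v/s .
\]
Then, uniformly in $y$,
\begin{equation}\label{vb}
v(0,x)=x-y,\qquad|\nabla v-I|\le Cs^2,\qquad|\partial_x^\mu v|\le C_\mu\quad(|\mu|\ge2).
\end{equation}
The vector $u(s,x)$ is the final momentum of the classical path that goes from
$y$ to $x$ in time $s$. Therefore
\begin{equation}\label{Burgers}
\partial_su+(u\cdot\nabla)u=-\nabla V .
\end{equation}

\begin{prop}\label{flight}
For $\psi\in\mathscr S$, $y\in\R^d$ and $0<s\le s_0$,
\[
\|(P-u(s,X))S_s\psi\|\le\frac Cs\big(\|(X-y)\psi\|+h\|\psi\|\big).
\]
\end{prop}

\begin{proof}
Let $Y_j(s)=sP_j-v_j(s,X)$, so that $Y(0)=-(X-y)$. We have
\[
\frac ih[H,P_j]=-\partial_jV,\qquad
\frac ih[H,u_j]=\nabla u_j\cdot P-\frac{ih}2\Delta u_j .
\]
Together with \eqref{Burgers}, these identities give
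\[
\partial_sY_j+\frac ih[H,Y_j]
=\frac1s\sum_l(\delta_{jl}-\partial_lv_j)Y_l+\frac{ih}2\Delta v_j .
\]
The Weyl symbol of $[\nu(P),v_j(s,X)]$ is
\[
h\int_{-1/2}^{1/2}\nabla\nu(p+\theta hD_x)\cdot D_xv_j\,d\theta .
\]
By \eqref{L1}, \eqref{vb} and \eqref{CV}, this commutator has norm at most $Ch$.
Put $\psi_s=S_s\psi$. Then
\[
\partial_s(Y\psi_s)=-G\,Y\psi_s+(\partial_sY+[G,Y])\psi_s ,
\]
and the last term has norm at most $Cs\|Y\psi_s\|+Ch\|\psi\|$. Since
$\operatorname{Re}G\ge0$, Gronwall's inequality gives
$\|Y\psi_s\|\le C\|(X-y)\psi\|+Ch\|\psi\|$.
\end{proof}

\begin{prop}\label{transfer}
For $\sigma\ge0$, $a\in\R^d$ and $0<s\le s_0$,
\[
\|(\tau_{(a,0)}-1)\,\cG\cS_s\cG\sigma\|_1\le C\min\Big(1,\frac{|a|}{s\eta}\Big)\tr\sigma .
\]
\end{prop}

\begin{proof}
The bound by $C\tr\sigma$ is clear. For the other bound we may assume, by density
and linearity, that $\sigma=\psi\psi^*$ with $\psi\in\mathscr S$ and $\|\psi\|=1$.

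The map $\cG$ multiplies the integral kernel of an operator by
$e^{-\eta^2|y-y'|^2/2h^2}$. Hence
\[
\cG\sigma=\int\chi_y\,\sigma\,\chi_y\,dy,\qquad\chi_y=\chi(X-y),
\]
where $\chi$ is the multiple of $e^{-\eta^2|x|^2/h^2}$ with $\int\chi^2=1$. Note that
$\int|x|^2\chi^2=dh^2/4\eta^2$. Put $\phi_y=S_s\chi_y\psi$, so that
$\cS_s\cG\sigma=\int\phi_y\phi_y^*\,dy$.

Fix $y$, and let $u=u(s,\cdot)$ be the field associated with $y$. A number may be
subtracted from $P_j$ in a commutator, and we choose a different number for each
$x$:
\[
\cG[P_j,\phi_y\phi_y^*]=\int\chi_x\,[P_j-u_j(x),\phi_y\phi_y^*]\,\chi_x\,dx .
\]
By \eqref{vb}, $u$ has Lipschitz constant at most $C/s$. It follows that
\begin{align*}
\|\cG[P_j,\phi_y\phi_y^*]\|_1
&\le2\|\phi_y\|\Big(\int\|\chi_x(P-u(x))\phi_y\|^2dx\Big)^{1/2}\\
&\le2\|\phi_y\|\Big(\|(P-u(X))\phi_y\|+\frac{Ch}{s\eta}\|\phi_y\|\Big)\\
&\le\frac Cs\|\chi_y\psi\|\Big(\|(X-y)\chi_y\psi\|+\frac h\eta\|\chi_y\psi\|\Big).
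\end{align*}
In the last line we used Proposition \ref{flight} and $\eta\le1$. By the
Cauchy--Schwarz inequality, the integral of the right side over $y$ is at most
$Ch/(s\eta)$. Finally, $\cG$ commutes with $\tau_{(a,0)}$, and these translations
are generated by $-\frac ih[a\cdot P,\cdot\,]$. The factor $h$ cancels, and the
proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
Since $\tr\cJ\sigma\le C\Lambda$, we may assume $|z|\le\varepsilon$. Translations in
momentum are covered by \eqref{one1}. So let $z=(a,0)$ with
$0<\theta:=|a|/\varepsilon\le1$. Choose $\eta=\varepsilon\theta^{1/2}$ and
$R=\theta^{-\alpha/3}$, and put
\[
\tilde\sigma=\cJ_R\int_0^{s_0}\cG\cS_s\cG\cJ\rho'(s)\,ds .
\]
We pass from $\cJ\sigma$ to $\cJ\cG\sigma$, then to $\cJ_R\cG\sigma$, and then to
$\tilde\sigma$. Proposition \ref{one} gives
\[
\|\cJ\sigma-\tilde\sigma\|_1\le C\Lambda\big(\theta^{\alpha/2}+R^{-1/2}+R\theta^{\alpha/2}\big)
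\le C\Lambda\theta^{\alpha/6}.
\]
On the other hand, Proposition \ref{transfer} and the inequality
$\min(1,w)\le w^{1/2}$ give
\[
\|\tau_{(a,0)}\tilde\sigma-\tilde\sigma\|_1
\le CR\Lambda\int_0^{s_0}\Big(\frac{|a|}{s\eta}\Big)^{1/2}ds
\le C\Lambda R\theta^{1/4}\le C\Lambda\theta^{\alpha/6}.
\]
These two estimates prove the lemma.
\end{proof}

\section{Properties of trajectories and wave packets}\label{sec:packets}

In this section we collect the estimates that hold for short times. Their
constants grow exponentially in $t$, and they do not use \eqref{L3}.

Both semigroups are averages over jump processes. The classical process
$Z_t=(x_t,p_t)$ follows the Hamiltonian flow and jumps from $p$ to $p+q$ with
intensity $k(p,q)\,dq$. Its generator is the adjoint $\cA^*$ of $\cA$. The quantum
process $\Psi_t$ lives on the unit sphere of $\mathscr S$. Between jumps it follows
$S_t\psi/\|S_t\psi\|$, and it jumps from $\psi$ to $L_q\psi/\|L_q\psi\|$ with
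intensity $\|L_q\psi\|^2dq$. The $n$th term of \eqref{Dyson} for
$\rho=\Psi_0\Psi_0^*$ is the expectation of $\Psi_t\Psi_t^*$ on the event of $n$
jumps. On functions that are linear in $\psi\psi^*$, the generator of this process
acts by $\cL$.

Inequalities for the generators are integrated by Dynkin's formula, stopped at
the $n$th jump, and Fatou's lemma. We pass from $\Psi_0\Psi_0^*$ to general states
by linearity and by truncation with the spectral projections of $N$.
Decomposing at the first jump shows that Schwartz functions belong to the domain
of the generator of $\cP_t$. In the same way, $\psi\psi^*$ belongs to the domain of
the generator of $\cE_t$ when $\psi\in\mathscr S$.

\begin{proof}[Proof of Proposition \ref{moments}]
By \eqref{L4}, $\cA^*E\le C$. Since $V\ge0$, the stopped process started at $z$
satisfies $\mathbb E|p_t|^2\le C(\jb z^2+t)$. The expected number of jumps is
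therefore finite, so there is no explosion. Integrating $\dot x=p$ gives
$\mathbb E\jb{Z_t}^2\le C(1+t)^3\jb z^2$.

For the quantum process it is enough to show that
$\tr(N\cL(\psi\psi^*))\le C(\psi,N\psi)$. The Hamiltonian contributes
$2\operatorname{Re}((X-\nabla V)\psi,P\psi)$. The collisions contribute at most
$C\|\psi\|^2$ to the term $|P|^2$, by \eqref{L4}. For the term $|X|^2$ we use
\[
XL_q\psi=L_qX\psi+ih\,e^{iq\cdot X/h}\nabla_p\ell(P,q)\psi .
\]
The expression $(X\psi,\nu(P)X\psi)$ cancels between gain and loss. What remains is
at most $C\|X\psi\|\|\jb P\psi\|+C\|\jb P\psi\|^2$, because $\nabla\nu$ is bounded and
\begin{equation}\label{gradk}
\int|\ell|\,|\nabla_p\ell|\,dq\le C\jb p .
\end{equation}
The jump rate is at most $C(\psi,N\psi)$, so again there is no explosion.
\end{proof}

We write $\|f\|_*=\|\nabla f\|_{L^1}+\|\jb zf\|_{L^1}$ and
$\|a\|_{C^1}=\|a\|_\infty+\|\nabla a\|_\infty$.

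\begin{prop}\label{classreg}
We have
\[
\|\cP_tf\|_*\le Ce^{Ct}\|f\|_*,\qquad
|\nabla\cP_t^*a(z)|\le Ce^{Ct}\jb z\|a\|_{C^1}\quad\text{a.e.}
\]
\end{prop}

\begin{proof}
A history $\omega=(t_j,q_j)_{j\le n}$ in $[0,t]$ determines the trajectory
$Z_s^\omega(z)=(x_s,p_s)$ that receives the kick $q_j$ at time $t_j$. Kicks are
translations. Hence $Z_s^\omega$ preserves volume, and both this map and its
inverse have Lipschitz constant at most $e^{Cs}$. The probability density of the
history is
\[
m_\omega(z)=e^{-\int_0^t\nu(p_s)ds}\prod_jk(p_{t_j-},q_j),
\]
and
\[
\cP_t^*a=\int m_\omega\;a\circ Z_t^\omega\,d\omega,\qquad
\cP_tf=\int(m_\omega f)\circ(Z_t^\omega)^{-1}d\omega .
\]
The derivative of the exponential in $m_\omega$ contributes at most
$Cte^{Ct}m_\omega$. When the $j$th factor is differentiated, the later part of the
history integrates to at most one, and the earlier part gives the law of the
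process. Thus, by \eqref{gradk} and Proposition \ref{moments},
\[
\int|\nabla m_\omega(z)|\,d\omega
\le Ce^{Ct}\Big(1+\int_0^t\mathbb E\int|\nabla_pk(p_s,q)|\,dq\,ds\Big)\le Ce^{Ct}\jb z .
\]
Both gradient estimates follow. The bound on the weight follows from
$\mathbb E\jb{Z_t}\le Ce^{Ct}\jb z$.
\end{proof}

We now compare the generators. Here $\cA^*$ acts on $\Pi_z$ through the
variable $z$.

\begin{prop}\label{gen}
There is a vector of self-adjoint operators $F_z$, smooth in $z$, such that
\begin{equation}\label{gen1}
\|F_z\|_1\le C\sqrt h,\qquad
\|\cL\Pi_z-\cA^*\Pi_z-\dv_pF_z\|_1\le C\sqrt h\,\jb p .
\end{equation}
If $\sigma=\psi\psi^*$ with $\psi\in\mathscr S$, then
$\cH\cL\sigma-\cA\cH\sigma=\dv_pj+j^0$, where $j$ is a Schwartz vector field and
\begin{equation}\label{gen2}
\|\jb zj\|_{L^1}+\|j^0\|_{L^1}\le C\sqrt h\,M(\sigma).
\end{equation}
Finally, for every $\sigma\ge0$,
\begin{equation}\label{gen3}
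\|\cH\cJ\sigma-K\cH\sigma\|_{L^1}\le C\sqrt h\,M(\sigma).
\end{equation}
\end{prop}

\begin{proof}
Let $Y=X-x$ and $Q=\nabla^2V(x)-I$. Since $(P-p)\varphi_z=iY\varphi_z$, we have
\[
H\varphi_z=\Big(E(z)+\frac{dh}2+(\nabla V(x)+ip)\cdot Y+\frac12Y\cdot QY+r_x(X)\Big)\varphi_z ,
\]
where $r_x$ is real and $|r_x(y)|\le C|y-x|^3$. Moreover,
$\nabla_x\Pi_z=\frac1h(Y\Pi_z+\Pi_zY)$ and $\nabla_p\Pi_z=\frac ih[Y,\Pi_z]$. Hence
\begin{equation}\label{Ham}
-\frac ih[H,\Pi_z]=b\cdot\nabla\Pi_z+\dv_pF_z+F_z^0,
\end{equation}
with
\[
F_z=-\tfrac12(QY\,\Pi_z+\Pi_z\,QY),\qquad F_z^0=-\tfrac ih[r_x(X),\Pi_z].
\]
The operator $F_z^0$ and the components of $F_z$ have the form
\begin{equation}\label{form}
n_x(X)\Pi_z+\Pi_z\overline{n_x}(X),\qquad
|n_x(y)|\le C\sqrt h\,\big\langle(y-x)/\sqrt h\big\rangle^3,
\end{equation}
with $n_x$ independent of $p$. Their trace norms are therefore at most $C\sqrt h$.

The momentum distribution of $\varphi_z$ is a Gaussian of width $O(\sqrt h)$
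centered at $p$. By \eqref{L1} and \eqref{lipl},
\[
\|(\nu(P)-\nu(p))\varphi_z\|\le C\sqrt h,\qquad
\int\|(\ell(P,q)-\ell(p,q))\varphi_z\|^2dq\le Ch\jb p .
\]
With \eqref{CS}, the second estimate gives
$\|\cJ\Pi_z-\int k(p,q)\Pi_{(x,p+q)}dq\|_1\le C\sqrt h\jb p$. This proves
\eqref{gen1}.

For the other two estimates, let $B\psi(z)=(2\pi h)^{-d/2}(\varphi_z,\psi)$. This
is an isometry, and $\cH(\psi\psi^*)=|B\psi|^2$. Let $\hat\psi$ denote the wave
function in the momentum representation. Plancherel's theorem in $x$, followed
by \eqref{lipl}, gives
\begin{align*}
&\iint\big|B(\ell(P,q)\psi)(z)-\ell(p,q)B\psi(z)\big|^2dz\,dq\\
&\quad=\iiint|\ell(p',q)-\ell(p,q)|^2|\hat\varphi_0(p'-p)|^2|\hat\psi(p')|^2\,dq\,dp\,dp'
\le Ch\,(\psi,\jb P\psi).
\end{align*}
The functions $\cH\cJ\sigma$ and $K\cH\sigma$ are the integrals over $q$ of
$|B(\ell(P,q)\psi)|^2$ and $|\ell(p,q)B\psi|^2$, both evaluated at $(x,p-q)$. So the
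Cauchy--Schwarz inequality yields \eqref{gen3}. In the same way
$\|B\nu(P)\psi-\nu B\psi\|\le C\sqrt h\|\psi\|$, which controls the loss term.

For the Hamiltonian term, \eqref{Ham} gives
\[
\cH\big(-\tfrac ih[H,\sigma]\big)=-b\cdot\nabla\cH\sigma-(2\pi h)^{-d}\tr\sigma(\dv_pF_z+F_z^0).
\]
If $n_x$ is as in \eqref{form}, Plancherel's theorem in $p$ shows that
\begin{align*}
(2\pi h)^{-d}\int|(n_x(X)\varphi_z,\psi)|^2dz
&=\iint|n_x(y)|^2|\varphi_0(y-x)|^2|\psi(y)|^2dy\,dx\\
&\le Ch\|\psi\|^2 .
\end{align*}
Since $\|\jb zB\psi\|^2\le CM(\sigma)$, another use of the Cauchy--Schwarz
inequality gives \eqref{gen2}, with $j=-(2\pi h)^{-d}\tr(\sigma F_z)$.
\end{proof}

We obtain a strong estimate for regular data and a weak estimate for arbitrary
data.

\begin{prop}\label{Egorov}
For $f\ge0$, $\rho\ge0$ and $a\in C^1$,
\begin{gather}
\|\cE_t\cT f-\cT\cP_tf\|_1\le Ce^{Ct}\sqrt h\,\|f\|_*,\label{strong}\\
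\Big|\int a\,(\cH\cE_t\rho-\cP_t\cH\rho)\,dz\Big|\le Ce^{Ct}\sqrt h\,M(\rho)\|a\|_{C^1}.\label{weak}
\end{gather}
\end{prop}

\begin{proof}
Let $A$ be self-adjoint with $\|A\|\le1$. Dynkin's formula for the classical
process and the bounded $C^1$ function $(s,z)\mapsto\tr(A\cE_{t-s}\Pi_z)$ gives
\[
\tr A(\cE_t\cT f-\cT\cP_tf)
=\int_0^t\!\!\int\tr\big(A\cE_{t-s}(\cL\Pi_z-\cA^*\Pi_z)\big)\,\cP_sf(z)\,dz\,ds .
\]
We insert \eqref{gen1} and integrate the divergence by parts. The inner integral
is then at most $C\sqrt h\|\cP_sf\|_*$, and Proposition \ref{classreg} gives
\eqref{strong}.

For \eqref{weak}, let $\rho=\Psi_0\Psi_0^*$. Dynkin's formula for the quantum
process and the bounded function
$(s,\psi)\mapsto\int a\,\cP_{t-s}\cH(\psi\psi^*)\,dz$ gives
\[
\int a\,(\cH\cE_t\rho-\cP_t\cH\rho)\,dz
=\int_0^t\mathbb E\int\cP_{t-s}^*a\;(\cH\cL-\cA\cH)(\Psi_s\Psi_s^*)\,dz\,ds .
\]
We insert \eqref{gen2}, integrate by parts, and use Propositions \ref{classreg}
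and \ref{moments}.
\end{proof}

\section{Continuation of the correspondence to long times}\label{sec:long}

We now show that both solutions are regular, apart from a piece whose mass
decays exponentially. Theorem \ref{main1} will follow from this and \eqref{weak}.

\begin{prop}\label{reg}
For every state $\rho$, every probability density $f$, and all $z$ and $t$,
\begin{align}
\|\tau_z\cE_t\rho-\cE_t\rho\|_1&\le Ce^{-c\nu_0^2t}
+Ce^{Ct}M(\rho)\Big(\frac{|z|+\sqrt h}\varepsilon\Big)^{\alpha/12},\label{regq}\\
\|\tau_z\cP_tf-\cP_tf\|_{L^1}&\le Ce^{-c\nu_0^2t}
+Ce^{Ct}M(f)\Big(\frac{|z|}\varepsilon\Big)^{\alpha/12}.\label{regc}
\end{align}
\end{prop}

\begin{proof}
We split \eqref{Dyson} at the first collision that occurs within time $s_0$ of
the preceding one:
\begin{equation}\label{split}
\begin{gathered}
\cE_t\rho=\rho^{\rm far}(t)+\int_0^t\cE_{t-t'}\cJ\sigma(t')\,dt',\\
\sigma(t')=\int_0^{\min(s_0,t')}\cS_s\cJ\rho'(t'-s)\,ds .
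\end{gathered}
\end{equation}
Here $\rho^{\rm far}(t)$ is the part of \eqref{Dyson} in which all gaps between
consecutive collisions exceed $s_0$. The operator $\rho'(t)$ is the part of
$\rho^{\rm far}(t)$ with no collision in $[t-s_0,t]$. Both $\rho'(t')$ and
$\sigma(t')$ are parts of the series for $\cE_{t'}\rho$, so they lie between $0$ and
$\cE_{t'}\rho$. For $t'\le t$ their moments are thus at most
$\Lambda:=e^{Ct}M(\rho)$.

The jump rate of the quantum process is at least $\nu_0$. Given the past, an
interval of length $s_0$ therefore contains at least two jumps with probability
at least $(\nu_0s_0)^2/2e$. Hence
\begin{equation}\label{far}
\tr\rho^{\rm far}(t)\le Ce^{-c\nu_0^2t}.
\end{equation}

Let $\theta=(|z|+\sqrt h)/\varepsilon$. We may assume $\theta\le1$. Put
$r=\varepsilon\theta^{1/2}$, so that $\sqrt h\le r\le1$. Fix $t'$, write
$\sigma=\sigma(t')$, and set $g=\gamma_r*K\cH\sigma$. By \eqref{L1} and \eqref{L4},
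$\int k(p,q)\jb{(x,p+q)}dq\le C\jb{(x,p)}^2$. Therefore
\[
\|g\|_*\le C\Lambda/r .
\]
By \eqref{TH}, Lemma \ref{mix} and \eqref{gen3},
\begin{align*}
\|\cJ\sigma-\cT g\|_1
&\le\|\cJ\sigma-\cT(\gamma_r*\cH\cJ\sigma)\|_1+\|\cH\cJ\sigma-K\cH\sigma\|_{L^1}\\
&\le C\Lambda\big((r/\varepsilon)^{\alpha/6}+\sqrt h\big)\le C\Lambda\theta^{\alpha/12}.
\end{align*}
Next, \eqref{strong} and Proposition \ref{classreg} give
\begin{multline*}
\|\cE_{t-t'}\cT g-\cT\cP_{t-t'}g\|_1+\|(\tau_z-1)\cT\cP_{t-t'}g\|_1\\
\le Ce^{Ct}\Lambda\frac{\sqrt h+|z|}r=Ce^{Ct}\Lambda\theta^{1/2}.
\end{multline*}
Thus $\|(\tau_z-1)\cE_{t-t'}\cJ\sigma(t')\|_1\le Ce^{Ct}\Lambda\theta^{\alpha/12}$.
Together with \eqref{split} and \eqref{far}, this proves \eqref{regq}.

For \eqref{regc}, we apply \eqref{regq} to $\rho=\cT f$ and let $h\to0$, with $V$ and
$\ell$ fixed. By \eqref{weak} and \eqref{TH}, $\cH\cE_t\cT f$ converges weakly to
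$\cP_tf$. The map $\cH$ is a contraction commuting with $\tau_z$, and the total
variation norm is weakly lower semicontinuous. This gives \eqref{regc}.
\end{proof}

From now on let $h_*=h/\varepsilon^2$. We may assume $h_*\le1$, since $\err(t)\le4$.

\begin{prop}\label{block}
Let $\rho$ be a state and $f$ a probability density, with $f=\cH\rho$ or
$\rho=\cT f$. There are $C_0,c_0>0$ such that, for all $t\ge0$,
\begin{multline*}
\|\cE_t\rho-\cT\cP_tf\|_1+\|\gamma_{\sqrt h}*\cP_tf-\cP_tf\|_{L^1}\\
\le C_0e^{-c_0\nu_0^2t}+C_0e^{C_0t}M(f)\,h_*^{\alpha/48}.
\end{multline*}
\end{prop}

\begin{proof}
In both cases $M(\rho)$ and $M(f)$ are comparable, and
\[
\Big|\int a\,(\cH\cE_t\rho-\cP_tf)\,dz\Big|\le Ce^{Ct}\sqrt h\,M(f)\|a\|_{C^1}.
\]
In the first case this is \eqref{weak}. In the second case
$\cH\rho=\gamma_{\sqrt h}*f$, and we also use the bound on $\nabla\cP_t^*a$ from
Proposition \ref{classreg}. Let $r=\varepsilon h_*^{1/4}$, so that
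$\sqrt h\le r\le1$. Since $\|\gamma_r*a\|_{C^1}\le C\|a\|_\infty/r$, duality gives
\[
\|\gamma_r*(\cH\cE_t\rho-\cP_tf)\|_{L^1}\le Ce^{Ct}M(f)\,h_*^{1/4}.
\]
Now write
\begin{align*}
\cE_t\rho-\cT\cP_tf={}&\big(\cE_t\rho-\cT(\gamma_r*\cH\cE_t\rho)\big)
+\cT\big(\gamma_r*(\cH\cE_t\rho-\cP_tf)\big)\\
&+\cT(\gamma_r*\cP_tf-\cP_tf).
\end{align*}
We have just bounded the middle term. The first term is bounded by \eqref{TH} and
\eqref{regq}, and the last by \eqref{regc}. The estimate for
$\gamma_{\sqrt h}*\cP_tf-\cP_tf$ also follows from \eqref{regc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{TH},
\begin{equation}\label{errsplit}
\err(t)\le2\|\rho_t-\cT f_t\|_1+\|\gamma_{\sqrt h}*f_t-f_t\|_{L^1}.
\end{equation}
Define $T$ by $e^{2C_0T}=h_*^{-\alpha/96}$. If $T<1$, then $h_*$ is bounded below and
\eqref{est1} is trivial. If $t\le2T$, then \eqref{est1} follows from Proposition
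\ref{block}.

Suppose $T\ge1$ and $t>2T$. Write $t=nt_1$ with $T\le t_1\le2T$, so that $n\le t$.
Then
\begin{multline*}
\rho_t-\cT f_t=\cE_{t-t_1}(\cE_{t_1}\rho-\cT\cP_{t_1}\cH\rho)\\
+\sum_{j=1}^{n-1}\cE_{t-(j+1)t_1}\big(\cE_{t_1}\cT f_{jt_1}-\cT\cP_{t_1}f_{jt_1}\big).
\end{multline*}
We have $M(f_{jt_1})\le C(1+t)^3M(\rho)$. Since $\nu_0\le1$, both
$e^{-c_0\nu_0^2T}$ and $h_*^{\alpha/96}$ are at most $h_*^{4c\nu_0^2}$ for a suitable
$c>0$. By Proposition \ref{block}, each of the $n$ terms has norm at most
$C(1+t)^3M(\rho)h_*^{4c\nu_0^2}$. The last term of \eqref{errsplit} obeys the same
bound, by that proposition on the last interval. Hence
\[
\err(t)\le CM(\rho)(1+t)^4h_*^{4c\nu_0^2}.
\]
As $\err(t)\le4$ and $M(\rho)\ge1$, taking fourth roots gives \eqref{est1}.
\end{proof}

\section{Return to equilibrium}\label{sec:eq}

This last section proves Theorem \ref{main2}. We work under its assumptions, and
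constants may now depend on $V,m,\beta,\lambda$. We first record the properties of
the kernel. Let
\[
e(p)=\frac12\int k(p,q)\big(|p+q|^2-|p|^2\big)dq .
\]

\begin{prop}\label{kernel}
The amplitude \eqref{HS} satisfies \eqref{L1}--\eqref{L4} with $\varepsilon=1$,
$\alpha=\frac12$ and some $\nu_0>0$. Moreover,
\begin{gather}
\int|\partial_p^\mu\ell|^2dq\le C_\mu\jb p,\qquad
\int k\,|q|\,dq\le C\jb p^2,\qquad e(p)\le C-c\jb p^3,\label{hs1}\\
e^{-\beta|p|^2/2}k(p,q)=e^{-\beta|p+q|^2/2}k(p+q,-q).\label{db}
\end{gather}
\end{prop}

\begin{proof}
Write $q=r\omega$ with $|\omega|=1$. Put $s=(1+m)r+2m\,p\cdot\omega$ and
$g(s)=e^{-\beta s^2/8m}$, so that $k=\lambda g(s)/r$. Replacing $(p,q)$ by
$(p+q,-q)$ turns $s$ into $(1-m)r-2m\,p\cdot\omega$, and \eqref{db} follows. The
substitution $s=2m\,w\cdot\omega$ shows that $\nu$ is a positive multiple of
\[
\int_{S^2}\int_{\R^3}\big((w-p)\cdot\omega\big)_+e^{-\beta m|w|^2/2}\,dw\,d\omega
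=\pi\int|w-p|\,e^{-\beta m|w|^2/2}\,dw .
\]
This gives \eqref{L1}.

Let $r_*=\frac{2m}{1+m}\max(-p\cdot\omega,0)$. For $n\ge1$,
\begin{equation}\label{gauss}
\int_0^\infty r^ng(s)\,dr=c_g\,r_*^n+O(\jb p^{n-1}),\qquad c_g=\frac1{1+m}\int_\R g ,
\end{equation}
and the same holds with $g^{1/2}$ in place of $g$. Since
$|\partial_p^\mu\ell|^2\le C_\mu g(s)^{1/2}/r$, we get the first two bounds in
\eqref{hs1}. Formula \eqref{gauss} also gives
\[
2e(p)=\lambda\int_{S^2}\int_0^\infty(r^3+2r^2p\cdot\omega)g(s)\,dr\,d\omega
=-\frac{\lambda c_g}m\int_{S^2}r_*^3\,d\omega+O(\jb p^2).
\]
This is the third bound. In particular, \eqref{L2} and \eqref{L4} hold.

It remains to prove \eqref{L3}, and we may assume $0<|a|\le1$. The region
$|q|\le2|a|$ contributes at most $C|a|^2$. Since
$|\nabla_q\ell|^2\le Cr^{-1}(1+\jb p^2r^{-2})g(s)^{1/2}$, the rest is at most
\[
|a|^2\int_{|q|\ge|a|}|\nabla_q\ell|^2dq\le C|a|^2\big(\jb p+\jb p^2/|a|\big)\le C|a|\jb p^2 .\qedhere
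\]
\end{proof}

By \eqref{conf}, $V\ge c|x|^{1+\kappa}-C$. Hence
$f_\infty=e^{-\beta E}/\int e^{-\beta E}$ is a Schwartz function, and by \eqref{db} it
is invariant under $\cP_t$. Put $\zeta(x)=x/\jb x$. Then
\begin{equation}\label{zeta}
\zeta\cdot\nabla V\ge c\jb x^\kappa-C .
\end{equation}

We use the subgeometric Harris theorem \cite{DFG}, \cite[Section 4]{Hairer}, in
the following special case of the form quoted in \cite[Section 2]{CCEY}. Consider
a c\`adl\`ag strong Markov process with generator $\cA^*$. Let $w\ge1$ be continuous
with compact sublevel sets, and suppose that $\cA^*w\le C-cw^\vartheta$ with
$0<\vartheta<1$. Suppose also that, for each sublevel set, the transition
probabilities from its points at some fixed time dominate a common nonzero
measure. Then there is a unique invariant probability measure. Its total
variation distance from the law at time $t$, for the initial law $f$, is at most
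$C(1+t)^{-\vartheta/(1-\vartheta)}\int wf$.

\begin{prop}\label{classeq}
For every probability density $f$,
\[
\|\cP_tf-f_\infty\|_{L^1}\le CM(f)(1+t)^{-\kappa/2}.
\]
\end{prop}

\begin{proof}
Let $w=E+\zeta(x)\cdot p+2$, so that $1+E/2\le w\le C\jb z^2$. By \eqref{hs1} and
\eqref{zeta},
\[
\cA^*w\le e(p)-\zeta\cdot\nabla V+C\jb p^2\le C-cw^{\kappa/2}.
\]
For the minorization, consider histories in $[0,s_0]$ with exactly two
collisions, at times $t_1\in[0,s_0/3]$ and $t_2\in[2s_0/3,s_0]$. By the unique
solvability of \eqref{BVP}, the map from $q_1$ to the position at time $t_2$ is a
diffeomorphism of $\R^3$. Hence $(q_1,q_2)\mapsto Z_{s_0}$ is a diffeomorphism of
$\R^6$. Its inverse and the Jacobian of its inverse depend continuously on $t_1$,
$t_2$ and the starting point. On bounded sets, $k$ is bounded below and $\nu$ is
bounded above. Thus, uniformly for starting points in a compact set, the law of
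$Z_{s_0}$ dominates a positive multiple of Lebesgue measure on the unit ball. The
Harris theorem applies with $\vartheta=\kappa/2$.
\end{proof}

The same Lyapunov function works for the quantum equation. Let
\[
A=\tfrac12\big(\zeta(X)\cdot P+P\cdot\zeta(X)\big),\qquad W=H+A+2,\qquad
U=\jb X^\kappa+\jb P^2 .
\]
Since $|(\psi,A\psi)|\le\|\psi\|\|P\psi\|$, we have $1+H/2\le W\le CN$.

\begin{prop}\label{drift}
For every state with $\tr(W\rho)<\infty$,
\[
\tr(W\cE_t\rho)+c\int_0^t\tr(U\cE_s\rho)\,ds\le\tr(W\rho)+Ct .
\]
\end{prop}

\begin{proof}
The space $\mathscr S$ is a form core for $W$, and the left side is lower
semicontinuous in $\rho$. So it is enough to show that
$\tr(W\cL(\psi\psi^*))\le C-c(\psi,U\psi)$ for unit vectors $\psi\in\mathscr S$.

The Hamiltonian contributes the expectation of $\frac ih[H,A]$. This operator is
at most $-(\zeta\cdot\nabla V)(X)+C\jb P^2$. The collisions contribute
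$(\psi,e(P)\psi)$ to the kinetic energy. By \eqref{L4}, their contribution to $A$
is at most
\begin{multline*}
\int\|L_q\psi\|\|PL_q\psi\|\,dq+\|\nu(P)\psi\|\|A\psi\|\\
\le C\|\jb P^{1/2}\psi\|\,\|\jb P^{3/2}\psi\|+C\|\jb P\psi\|^2 .
\end{multline*}
Since $\ell$ is real, their contribution to $V$ is the expectation of
\[
-\frac12\int\big[\ell(P,q),[\ell(P,q),V(X)]\big]\,dq .
\]
The Weyl symbol of this operator is $-\frac12n(p,hD_x)V(x)$, where
\[
n(p,\xi)=\int\big(\ell(p+\xi/2,q)-\ell(p-\xi/2,q)\big)^2dq=\sum_{j,l}\xi_j\xi_l\,n_{jl}(p,\xi).
\]
By Taylor's formula and \eqref{hs1}, the $n_{jl}$ can be chosen with all
derivatives $O(\jb p\jb\xi)$. The symbol then equals
$\frac12h^2\sum n_{jl}(p,hD_x)\partial_j\partial_lV$. By \eqref{V} and \eqref{CV}, this
contribution is at most $Ch^2\|\jb P\psi\|$.

The term $-c\jb P^3$ coming from $e(P)$ absorbs all the other terms in $P$, up to
a constant. Together with \eqref{zeta}, this proves the claim.
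\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} and Proposition \ref{classeq}, there is $c_1>0$ such that
\begin{equation}\label{near}
\|\cE_t\rho-\cT f_\infty\|_1\le CM(\rho)\big((1+t)^{-\kappa/2}+(1+t)h^{c_1}\big).
\end{equation}
We need a version of this for states with $\tr(U\rho)\le\Lambda$. Let $\chi$ be a
smooth cutoff with $0\le\chi\le1$ that equals one on the unit ball. For $R\ge1$,
let $\rho^R$ be $\chi(X/R)\rho\chi(X/R)$ plus the multiple of $\Pi_0$ that restores
the trace. By \eqref{CS},
\begin{equation}\label{trunc}
\|\rho-\rho^R\|_1\le C_\Lambda R^{-\kappa/2},\qquad M(\rho^R)\le C_\Lambda R^2 .
\end{equation}
Hence, for such states,
\begin{equation}\label{nearU}
\|\cE_t\rho-\cT f_\infty\|_1\le C_\Lambda\big(R^{-\kappa/2}+R^2(1+t)^{-\kappa/2}+R^2(1+t)h^{c_1}\big).
\end{equation}

\emph{Step 1: a stationary state.} By Proposition \ref{drift}, the averages
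$\bar\rho_t=t^{-1}\int_0^t\cE_s\Pi_0\,ds$ satisfy $\tr(U\bar\rho_t)\le C$ for $t\ge1$.
Since $U$ has compact resolvent, they have a limit point $\rho_\infty$ in trace
norm as $t\to\infty$. It is stationary, because
$\|\cE_s\bar\rho_t-\bar\rho_t\|_1\le2s/t$, and it satisfies $\tr(U\rho_\infty)\le C$.
Let $t_h=h^{-c_1/2}$. We apply \eqref{nearU} to $\rho_\infty$ with $t=t_h$ and
$R=h^{-c_1\kappa/16}$. This gives, for some $\delta>0$,
\begin{equation}\label{stat}
\|\rho_\infty-\cT f_\infty\|_1\le Ch^\delta .
\end{equation}
Below we decrease $\delta$ whenever necessary.

\emph{Step 2: proof of (a).} For $t\le t_h$ the claim follows from Theorem
\ref{main1}. For $t\ge t_h$, contractivity, \eqref{near} and \eqref{stat} give
\[
\|\rho_t-\rho_\infty\|_1\le\|\rho_{t_h}-\rho_\infty\|_1\le CM(\rho)h^\delta .
\]
Also $\|f_t-f_\infty\|_{L^1}\le CM(\rho)h^\delta$ by Proposition \ref{classeq}, and
$\|\cH\cT f_\infty-f_\infty\|_{L^1}\le C\sqrt h$. With \eqref{stat}, these bounds
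prove (a).

\emph{Step 3: contraction.} We use an operator version of Harris's coupling
argument. We claim that there are $h_0>0$ and $C_1\ge2$ with the following
property for $h\le h_0$. If $\rho,\rho'$ are states with
$\tr W(\rho+\rho')\le\Lambda$, then there are a time $t\le C_1\Lambda$ and states
$\rho_1,\rho_1'$ such that
\begin{equation}\label{half}
\cE_t(\rho-\rho')=\tfrac12(\rho_1-\rho_1'),\qquad\tr W(\rho_1+\rho_1')\le C_1\Lambda .
\end{equation}

Note that $\Lambda\ge2$. By Proposition \ref{drift}, there is $t'\le\Lambda$ with
$\tr U\cE_{t'}(\rho+\rho')\le C$, where $C$ does not depend on $\Lambda$. We apply
\eqref{nearU} to these two states. We choose first $R$, then a time $t_*$, and then
$h_0$, so that its right side is at most $1/16$. With $t=t'+t_*$ and
$\Delta=\cE_t(\rho-\rho')$, we obtain
\[
\|\Delta\|_1\le\tfrac18,\qquad\tr W\cE_t(\rho+\rho')\le C_2\Lambda .
\]
Let $\theta=(256C_2\Lambda)^{-1}$ and $B=(1+\theta W)^{1/2}$. Then
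$0\le B-1\le(\theta W)^{1/2}$. For $\sigma=\cE_t\rho$ or $\sigma=\cE_t\rho'$, it
follows from \eqref{CS} that $\|B\sigma B-\sigma\|_1\le3/16$. Hence
$\|B\Delta B\|_1\le1/2$. Put
\[
\Delta^\pm=B^{-1}(B\Delta B)_\pm B^{-1}\ge0 .
\]
Then $\Delta=\Delta^+-\Delta^-$ and
$\tr(1+\theta W)(\Delta^++\Delta^-)\le1/2$. Since $\tr\Delta=0$, we have
$\tr\Delta^+=\tr\Delta^-\le1/4$. The states
\[
\rho_1=2\Delta^++(1-2\tr\Delta^+)\Pi_0,\qquad
\rho_1'=2\Delta^-+(1-2\tr\Delta^-)\Pi_0
\]
satisfy \eqref{half}, which proves the claim.

After $n$ applications of \eqref{half}, the distance is at most $2^{1-n}$ and the
elapsed time is at most $2C_1^n\Lambda$. By contractivity,
\[
\|\cE_t(\rho-\rho')\|_1\le C(\Lambda/t)^{\vartheta},\qquad\vartheta=\log2/\log C_1\le1 .
\]
For $t\ge1$ we take $\rho'=\rho_\infty^R$ with $R=t^{1/4}$, and use \eqref{trunc} and
$W\le CN$. This gives $\|\rho_t-\rho_\infty\|_1\le CM(\rho)(1+t)^{-\delta}$. States
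with finite $M$ are dense, so $\rho_\infty$ attracts every state. In particular,
it is the only stationary state.

\emph{Step 4: the Gibbs state.} Let $\sigma=\cT f_\infty$. The Berezin--Lieb and
Golden--Thompson inequalities (see \cite{Simon}) give
\[
\tr\sigma\log\sigma\le\int f_\infty\log\big((2\pi h)^3f_\infty\big)dz,\qquad
\tr e^{-\beta H}\le(2\pi h)^{-3}\int e^{-\beta E}dz .
\]
Moreover, $\tr(H\sigma)\le\int Ef_\infty\,dz+Ch$ by \eqref{V}. The relative entropy of
$\sigma$ with respect to the Gibbs state therefore satisfies
\[
\tr\sigma\log\sigma+\beta\tr(H\sigma)+\log\tr e^{-\beta H}\le Ch .
\]
By Pinsker's inequality, $\sigma$ lies within $C\sqrt h$ of the Gibbs state in trace
norm. Together with \eqref{stat}, this completes the proof of (b).
\end{proof}

\end{document}
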